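\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\pol{^{\triangleright}}
\def\sbs{\subset}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{When is an abelian topological group nuclear?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nuclear groups were introduced by Banaszczyk in order to extend Pontryagin duality beyond local compactness. We determine to what extent duality characterizes them.

We prove that a complete metrizable abelian group $G$ is nuclear if and only if every abelian group locally isomorphic to $G$ is reflexive. The proof also gives a description of all nuclear groups that involves no vector spaces: they are the locally quasi-convex groups in which any finite sequence of small elements can be given signs that keep the partial sums small.

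In contrast, strong reflexivity does not imply nuclearity. We construct a strongly reflexive Polish group which is not a Schwartz group, fails Glicksberg's theorem, and does not embed in the isometry group of a reflexive Banach space. The same construction produces an uncountable nuclear Polish group in which every non-zero element generates a dense subgroup.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Topological groups are assumed to be Hausdorff and, with the exception of isometry groups, abelian. Vector spaces are real, and LCS stands for locally convex space. We put $\T=\R/\Z$ and write $|t|$ for the distance from $t\in\T$ to zero.

A {\em character} of $G$ is a continuous homomorphism $G\to\T$. The characters, with the compact-open topology, form the dual group $G^\wedge$. The group $G$ is {\em reflexive} if the evaluation map $G\to G^{\wedge\wedge}$ is a topological isomorphism. It is {\em strongly reflexive} if all closed subgroups and Hausdorff quotients of $G$ and of $G^\wedge$ are reflexive. This notion goes back to Brown, Higgins and Morris \cite{BHM}.

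The {\em polar} of $A\sbs G$ is $A\pol=\{\chi\in G^\wedge: |\chi(a)|\le1/4 \text{ for all }a\in A\}$. The {\em quasi-convex hull} of $A$ consists of those $g$ for which $|\chi(g)|\le 1/4$ whenever $\chi\in A\pol$. A set equal to its hull is {\em quasi-convex}, and $G$ is {\em locally quasi-convex} if it has a base of quasi-convex neighborhoods of zero. Reflexive groups are locally quasi-convex. If $t\in\T$ and $|jt|\le1/4$ for $j=1,\dots,n$, then $|t|\le 1/(4n)$. Consequently the polar of a neighborhood of zero is equicontinuous.

Leiderman and Uspenskij \cite{LU} investigated when the free LCS $L(X)$ is nuclear, Schwartz, or embeddable in a product of reflexive Banach spaces, and when the free abelian group $A(X)$ is a Schwartz group. We take up the question behind their title for arbitrary groups: what makes a group nuclear? Let us recall the definitions. For a subset $X$ and a symmetric convex subset $Y$ of a vector space, the {\em Kolmogorov diameter} $d_k(X,Y)$ is the infimum of those $t>0$ for which $X\sbs tY+M$ for some linear subspace $M$ with $\dim M<k$. If $Y$ is the unit ball of a normed space, we write $d_k(X)$.

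\begin{definition}\label{d:nuclear}
A group $G$ is {\em nuclear} if for every neighborhood $U$ of zero, every $c>0$ and every $m\in\N$ the following equivalent conditions hold.
\begin{itemize}
\item[(a)] There are a vector space $E$, symmetric convex sets $X,Y\sbs E$ with $d_k(X,Y)\le ck^{-m}$ for all $k$, a subgroup $K\sbs E$ and a homomorphism $\phi:K\to G$ such that $\phi(K\cap X)$ is a neighborhood of zero and $\phi(K\cap Y)\sbs U$.
\item[(b)] There are a vector space $E$, a symmetric convex set $Y\sbs E$, a neighborhood $V$ of zero in $G$ and a map $\lambda:V\to E$ such that $d_k(\lambda(V),Y)\le ck^{-m}$ for all $k$, and
$$\textstyle\sum z_i\lambda(v_i)\in Y\ \Longrightarrow\ \sum z_iv_i\in U\qquad(z_i\in\Z,\ v_i\in V).$$
\end{itemize}
\end{definition}

Condition (a) is Banaszczyk's definition \cite{Ban}. To get (b) from it, let $\lambda$ choose preimages in $K\cap X$. Conversely, given (b), work in $\R^{(V)}\oplus E$. Take $K=\Z^{(V)}$ and $\phi(e_v)=v$, let $X$ be the absolutely convex hull of the vectors $e_v$, and replace $Y$ by its preimage under $(t,e)\mapsto\sum t_v\lambda(v)+e$.

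\begin{definition}[\cite{ACDT}]\label{d:Sch}
Put $U_{(n)}=\{g: g,2g,\dots,ng\in U\}$. A group is a {\em Schwartz group} if to each neighborhood $U$ of zero there corresponds a neighborhood $V$ of zero which, for every $n$, is covered by finitely many translates of $U_{(n)}$.
\end{definition}

The following results explain the role of nuclear groups.
\begin{itemize}
\item Locally compact groups and nuclear LCS are nuclear groups. The class is closed under subgroups, Hausdorff quotients and products \cite[\S7]{Ban}, and under completions \cite[\S21]{Aus1}.
\item Nuclear groups are locally quasi-convex \cite[\S8]{Ban}.
\item Complete metrizable nuclear groups are strongly reflexive \cite[\S17]{Ban}, \cite[\S20]{Aus1}.
\item Nuclear groups are Schwartz groups \cite{ACDT}. They satisfy Glicksberg's theorem: sets compact in the weak topology defined by the characters are compact \cite{BMP}.
\end{itemize}

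For vector spaces there is a converse. M.~Banaszczyk and W.~Banaszczyk \cite{BB} proved that a non-nuclear metrizable LCS has a closed subgroup which is not weakly closed. Thus a Fr\'echet space is strongly reflexive exactly when it is nuclear. This leads to two basic questions; see \cite{CMP}, \cite{CDM} for background on strong reflexivity.

\begin{question}\label{q:strong}
Is every strongly reflexive group nuclear, at least if it is Polish? If not, does duality characterize nuclear groups in some other way?
\end{question}

\begin{question}\label{q:intr}
Can nuclear groups be described without auxiliary vector spaces?
\end{question}

In Section \ref{s:local} we prove that a complete metrizable group is nuclear if and only if all groups locally isomorphic to it are reflexive. So, among complete metrizable groups, the nuclear ones are precisely those whose local structure forces Pontryagin duality. The same theorem answers Question \ref{q:intr} for all groups, metrizable or not. The closest earlier results that we know, \cite{BB} and \cite{Ban93}, concern metrizable LCS and rest on volume estimates for convex bodies. A group may be a very sparse subset of the vector spaces attached to it, and we replace volumes by a count of lattice points.

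In Section \ref{s:simple} we construct an uncountable nuclear Polish group with no closed subgroups other than $\{0\}$ and the whole group. We know of no earlier example of an infinite complete metrizable abelian group with this property, nuclear or not.

In Section \ref{s:strong} we use this construction to answer the first part of Question \ref{q:strong} in the negative. Our strongly reflexive Polish group lacks the group analogues of all three properties from \cite{LU} mentioned above: it is not nuclear, not Schwartz, and not representable on a reflexive Banach space. Some open problems are collected in Section \ref{s:problems}.

\section{Nuclear groups and local isomorphisms}\label{s:local}

Two groups are {\em locally isomorphic} if there is a homeomorphism $f:U\to U'$ between neighborhoods of zero such that $f(a+b)=f(a)+f(b)$ whenever $a,b,a+b\in U$.

Let us say that $G$ has the {\em sign property} if for every neighborhood $U$ of zero there is a neighborhood $V$ of zero such that for all $n$ and all $v_1,\dots,v_n\in V$ one can find $\epsilon_i=\pm1$ with
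$$\epsilon_1v_1+\dots+\epsilon_jv_j\in U\qquad(j=1,\dots,n).$$

\begin{theorem}\label{t:main}
Consider the following conditions on a group $G$:
\begin{itemize}
\item[(i)] $G$ is nuclear;
\item[(ii)] $G$ is locally quasi-convex and has the sign property;
\item[(iii)] every group locally isomorphic to $G$ is locally quasi-convex;
\item[(iv)] $G$ is locally quasi-convex, and characters separate the points of every group locally isomorphic to $G$;
\item[(v)] every group locally isomorphic to $G$ is reflexive.
\end{itemize}
Conditions {\rm(i)} and {\rm(ii)} are always equivalent. If $G$ is metrizable, then {\rm(i)--(iv)} are equivalent. If $G$ is complete and metrizable, then all five conditions are equivalent.
\end{theorem}

The substance of the theorem is that the other conditions imply (i). We first deal with the opposite direction, for which no novelty is claimed. The proof of part (a) below follows an idea of Beck \cite{Beck}, and (b) is deduced by Chobanyan's trick \cite{Chob}; compare \cite{Ban90}.

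\begin{lemma}\label{l:signs}
There is an absolute constant $\beta\ge1$ with the following property. Suppose that $d_k(X,Y)\le ck^{-7}$ for all $k$. Let $\|\cdot\|$ be the gauge of $Y$, and let $x_1,\dots,x_n\in X\cup(-X)$. Then
\begin{itemize}
\item[(a)] there are signs such that $\|\epsilon_1x_1+\dots+\epsilon_jx_j\|\le\beta c$ for all $j$;
\item[(b)] the vectors $x_i$ can be reordered so that all partial sums have gauge at most $2\beta c+\|x_1+\dots+x_n\|$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $c=1$, that $Y$ is absorbing, and that $X$ is symmetric and convex.

(a) The set $X$ lies within distance $2k^{-7}$ of the ball of radius $3$ in a subspace of dimension less than $k$. Hence it is covered by $(7k^7)^k$ sets of diameter at most $6k^{-7}$. Taking $k=\lceil 2N^{6/7}\rceil$, we find an absolute constant $L\in\N$, $L\ge2$, such that for every $N\ge L$ the set $X$ is covered by fewer than $2^N$ sets of diameter at most $N^{-6}$. Put $L_t=L^{2^t}$.

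A {\em packet of level $0$} is one of the terms $x_i$. A {\em packet of level $t\ge1$} is a signed sum of at most $L_t$ terms with distinct indices, whose gauge is at most $L_t^{-2}$. Consider $L_t$ packets of level $t$ with disjoint index sets. Their $2^{L_t}$ subsums lie in $L_t^2X$, so two of the subsums are within $L_t^{-4}=L_{t+1}^{-2}$ of each other. Thus a signed sum of a non-empty subfamily is a packet of level $t+1$.

Now put $x_1,x_2,\dots$ into a store, one at a time. Whenever the store holds $L_t$ packets of some level $t$, replace a non-empty subfamily of them by one packet of level $t+1$, as above. At the end, let $\epsilon_i$ be the sign of $x_i$ in the packet that contains it. Packets are never split, so $\epsilon_1x_1+\dots+\epsilon_jx_j$ is a signed sum of the packets that were in the store after $x_j$ had been processed. Its gauge is therefore at most $L+\sum_{t\ge1}L_t^{-1}\le L+1=:\beta$.

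(b) Let $s=\sum x_i$ and $y_i=x_i-s/n\in2X$. Order the $y_i$ so that the largest gauge $A$ of a partial sum is minimal, and choose signs for this order by (a). List the terms with sign $+$ in the given order, followed by the terms with sign $-$ in reverse order. Since $\sum y_i=0$, each new partial sum has the form $\pm\frac12\sum_{i\le j}(y_i\pm\epsilon_iy_i)$. Hence $A\le(A+2\beta)/2$, that is, $A\le2\beta$.
\end{proof}

\begin{lemma}\label{l:easy}
A nuclear group has the sign property, and every group locally isomorphic to it is nuclear.
\end{lemma}

\begin{proof}
Given a symmetric neighborhood $U$ of zero, take $Y,V,\lambda$ as in Definition \ref{d:nuclear}(b), with $m\ge7$ and $c\le1/(4\beta)$. Then $V\sbs U$, and Lemma \ref{l:signs}(a) gives the sign property.

Suppose that $U$ lies in the domain of a local isomorphism $f$. Let $\sum z_i\lambda(v_i)\in\frac14Y$. Write this sum as a sum of terms $\pm\lambda(v_i)$, and order them by Lemma \ref{l:signs}(b) so that all partial sums lie in $Y$. The corresponding partial sums of the terms $\pm v_i$ lie in $U$. By induction on the number of terms, $\sum z_if(v_i)=f(\sum z_iv_i)\in f(U)$. Thus $\frac14Y$, $f(V)$ and $\lambda\circ f^{-1}$ satisfy Definition \ref{d:nuclear}(b) for $f(U)$, $4c$ and $m$.
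\end{proof}

For the converse implications we introduce an intermediate condition. Let $U$ be a quasi-convex neighborhood of zero in $G$, and put $B_U=l^\infty(U\pol)$. Define $\lambda_U:G\to B_U$ by letting $\lambda_U(g)(\chi)$ be the representative of $\chi(g)$ in $(-1/2,1/2]$. This map is continuous at zero, because $U\pol$ is equicontinuous. Quasi-convexity of $U$ gives, for integers $z_i$,
\begin{equation}\label{eq:lift}
\Bigl\|\sum z_i\lambda_U(v_i)\Bigr\|\le\tfrac14\ \Longrightarrow\ g=\sum z_iv_i\in U,\quad \lambda_U(g)=\sum z_i\lambda_U(v_i).
\end{equation}
The condition is the following.
\begin{itemize}
\item[(C)] {\em For every quasi-convex neighborhood $U$ of zero there are a neighborhood $V\sbs U$ of zero and a finite-dimensional subspace $F\sbs B_U$ such that for all $r$ and all $v_1,\dots,v_r\in V$ the set}
\begin{equation}\label{eq:T}
T=\Bigl\{z\in\Z^r:\dist\Bigl(\sum z_i\lambda_U(v_i),F\Bigr)\le\tfrac1{16}\Bigr\}
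\end{equation}
{\em has at least $2^{r-1}$ elements.}
\end{itemize}

\begin{lemma}\label{l:signC}
The sign property implies {\rm(C)}.
\end{lemma}

\begin{proof}
Apply the sign property to $U'=\{g:\|\lambda_U(g)\|\le1/16\}$ to get $V\sbs U'$, and take $F=\{0\}$. If $a$, $v$ and $a\pm v$ lie in $U'$, then $\lambda_U(a\pm v)=\lambda_U(a)\pm\lambda_U(v)$. So for every $I\sbs\{1,\dots,r\}$ the signs chosen for $(v_i)_{i\in I}$ give an element of $T$ with support $I$. Hence $|T|\ge2^r$.
\end{proof}

The next lemma uses a Minkowski--Hlawka type choice of lattices, in the spirit of \cite{BB}. The lattices are placed in a covering group of $G$. Section \ref{s:strong} shows that they cannot always be placed in $G$ itself.

\begin{lemma}\label{l:cover}
If a metrizable group $G$ does not satisfy {\rm(C)}, then some group locally isomorphic to $G$ has a non-zero element at which all characters vanish.
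\end{lemma}

\begin{proof}
Let (C) fail for $U$, and write $\lambda=\lambda_U$. Consider the topological subgroup
$$\widetilde G=\{(g,b): b(\chi)+\Z=\chi(g)\text{ for all }\chi\in U\pol\}$$
of $G\times B_U$. The projection $\widetilde G\to G$ has a discrete kernel, and its section $g\mapsto\widetilde g=(g,\lambda(g))$ is continuous at zero. So the projection is open, and $\widetilde G$ is locally isomorphic to $G$.

Let $(V_n)$ be a decreasing base of neighborhoods of zero contained in $U$, and let $\Z_2=\{0,1/2\}\sbs\T$. We construct finitely generated subgroups $D_n\sbs\widetilde G$ and homomorphisms $\theta_n:D_n\to\Z_2$ by induction. Let $F_n\sbs B_U$ be the linear span of the second coordinates of the elements of $D_1,\dots,D_{n-1}$. As (C) fails, there are $v_1,\dots,v_r\in V_n$ such that the set $T$ in \eqref{eq:T}, with $F=F_n$, has fewer than $2^{r-1}$ elements.

By Bertrand's postulate there is a prime $p$ with $|T|<p<2^r$. No non-zero $z\in T$ has the form $pz'$ with $z'\in\Z^r$, for otherwise $0,z',\dots,pz'$ would all belong to $T$. A random homomorphism $\Z^r\to\Z/p\Z$ thus vanishes at a given non-zero point of $T$ with probability $1/p$. Taking the kernel of a suitable one, we get a subgroup $\Lambda\sbs\Z^r$ of index at most $p$ with $\Lambda\cap T=\{0\}$.

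There are $2^r$ homomorphisms $\Lambda\to\Z_2$. Suppose that one of them has the form
\begin{equation}\label{eq:small}
z\mapsto t_1z_1+\dots+t_rz_r+\Z,\qquad t\in(-1/4,1/4)^r.
\end{equation}
Then $2t$ belongs to the annihilator of $\Lambda$ in $\T^r$, which has at most $p$ elements. The map $t\mapsto2t\in\T^r$ is injective on the open cube. Hence some homomorphism $\theta_n:\Lambda\to\Z_2$ is not of the form \eqref{eq:small}. Since $\Lambda\cap T=\{0\}$, the map $z\mapsto\sum z_i\widetilde v_i$ is injective on $\Lambda$. Let $D_n$ be the image of $\Lambda$, and regard $\theta_n$ as defined on $D_n$.

The second coordinate of a non-zero element of $D_n$ is at distance more than $1/16$ from $F_n$. Looking at the last non-zero term of a sum, we see that the sum $D=\sum D_n$ is direct and discrete. Let $\theta:D\to\Z_2$ extend all the $\theta_n$. Its graph $\Delta$ is a discrete, hence closed, subgroup of $\widetilde G\times\Z_2$. So
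$$G'=(\widetilde G\times\Z_2)/\Delta$$
is locally isomorphic to $G$, and the class of $(0,1/2)$ in $G'$ is not zero.

A character of $G'$ that does not vanish at this class yields a character $\psi$ of $\widetilde G$ which extends $\theta$. For large $n$ we have $|\psi(\widetilde v)|<1/4$ for all $v\in V_n$. Then $\theta_n$ has the form \eqref{eq:small}, a contradiction.
\end{proof}

We come to the main step.

\begin{lemma}\label{l:key}
A locally quasi-convex group satisfying {\rm(C)} is nuclear.
\end{lemma}

\begin{proof}
Fix a quasi-convex neighborhood $U_0$ of zero and $m\in\N$, and put $s=5(m+3)$. Choose quasi-convex neighborhoods $U_0\supset U_1\supset\dots\supset U_s$ and subspaces $F_j\sbs B_{U_j}$, $j<s$, such that $U_{j+1}$ and $F_j$ witness (C) for $U_j$. Write $B_j$ and $\lambda_j$ for $B_{U_j}$ and $\lambda_{U_j}$. Restriction to $U_0\pol$ is a linear contraction $B_j\to B_0$ that takes $\lambda_j(g)$ to $\lambda_0(g)$. Let $F\sbs B_0$ be the span of the restrictions of $F_0,\dots,F_{s-1}$, and let $A$ be the image of $\lambda_0(U_s)$ in $B_0/F$. We are going to show that
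\begin{equation}\label{eq:goal}
d_k(A)\le k^{-m}\quad\text{for all large }k.
\end{equation}

This suffices. Indeed, $F$ is finite-dimensional, so \eqref{eq:goal} gives $d_k(\lambda_0(U_s))=O(k^{-m})$. Given $c>0$, we then have $4d_k(\lambda_0(V))\le ck^{-(m-1)}$ for all $V\sbs U_s$ and all $k$ beyond some $k_0$. For a small enough neighborhood $V$ this also holds for $k\le k_0$, since $\lambda_0$ is continuous at zero. By \eqref{eq:lift}, Definition \ref{d:nuclear}(b) holds for $U_0$, $c$ and $m-1$, with $Y$ the ball of radius $1/4$ in $B_0$.

Assume that $d_k(A)>k^{-m}$, where $k$ is large. In what follows, implied constants and the meaning of ``large'' depend only on $m$ and the dimensions of the spaces $F_j$.

We first pass to a Euclidean space. Let $\Delta_0=1$, and let $\Delta_r$ be the supremum of $|\det(\phi_l(a_i))_{l,i\le r}|$ over $a_i\in A$ and functionals $\phi_l$ on $B_0/F$ of norm at most $1$. Any configuration of size $r-1$ can be enlarged by a point $a\in A$ and a functional that vanishes on $a_1,\dots,a_{r-1}$ and whose value at $a$ is the distance from $a$ to their span. So $\Delta_r\ge d_r(A)\Delta_{r-1}$, and $\Delta_k>0$. Choose a configuration of size $k$ whose determinant has modulus at least $\Delta_k/2$. By Cramer's rule, the inverse of its matrix has entries of modulus at most $2k^m$, hence operator norm at most $2k^{m+1}$. Define
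$$P:B_0\to l^2_k,\qquad Pb=k^{-1/2}\bigl(\phi_l(b+F)\bigr)_{l\le k},$$
and put $A_j=P\lambda_0(U_j)$. The operator $P$ is a contraction that vanishes on $F$, and each $A_j$ lies in the ball of radius $1/4$. For a unit vector $u\in l^2_k$ the bound on the inverse matrix gives $\max_i|\sum_lu_l\phi_l(a_i)|\ge k^{-1/2}/(2k^{m+1})$. Therefore
\begin{equation}\label{eq:start}
d_k(A_s)\ge\tfrac12k^{-m-2}\ge k^{-m-3}.
\end{equation}

The step from $A_{j+1}$ to $A_j$ costs only a logarithmic factor in the dimension, and gains a power of $k$ in the diameter.

\begin{fact}\label{f:amplify}
Let $j<s$, $\sqrt k\le r\le k$ and $d_r(A_{j+1})\ge\delta\ge k^{-m-3}$. Then $d_{r'}(A_j)\ge k^{1/5}\delta$, where $r'=\lceil r/\log^2k\rceil$.
\end{fact}

\begin{proof}
Choose $v_1,\dots,v_r\in U_{j+1}$ so that the $r$-dimensional volume of the parallelepiped spanned by the vectors $x_i=P\lambda_0(v_i)$ is at least half of its supremum. Then each $x_i$ is at distance at least $\delta/2$ from the span of the others. Let $\Gamma$ be the lattice generated by $x_1,\dots,x_r$. We estimate $|\Gamma\cap A_j|$ in two ways.

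For $z\in\Z^r$ put $b(z)=\sum z_i\lambda_j(v_i)$. By (C), the set $T$ of those $z$ for which $\dist(b(z),F_j)\le1/16$ has at least $2^{r-1}$ elements. Let $z\in T$. Since $P$ vanishes on the restriction of $F_j$, we have $\|\sum z_ix_i\|\le1/16$. Hence $|z_i|\le1/\delta$ for all $i$, and $\|b(z)\|\le k^{m+4}$. The ball of radius $2k^{m+4}$ in $F_j$ is covered by $k^{O(1)}$ balls of radius $1/16$. So $b$ maps at least $2^rk^{-O(1)}$ elements of $T$ into a single ball of radius $1/8$. Subtracting one of these elements from the others, we get as many vectors $z\in\Z^r$ with $\|b(z)\|\le1/4$. For each of them $\sum z_ix_i\in A_j$, by \eqref{eq:lift}. Thus
\begin{equation}\label{eq:many}
|\Gamma\cap A_j|\ge2^rk^{-O(1)}.
\end{equation}

On the other hand, fix an absolute constant $t$ such that $\sum_{n\in\Z}e^{-t(n+a)^2}\le3/2$ for all real $a$. Let $y\in l^2_k$. In the orthonormal system obtained from $x_1,\dots,x_r$ by the Gram--Schmidt process, the $i$-th coordinate of $\sum z_lx_l-y$ has the form $h_i(z_i+a_i)$. Here $h_i\ge\delta/2$, and $a_i$ depends only on $y$ and $z_{i+1},\dots,z_r$. Summing over $z_1$, then over $z_2$, and so on, we obtain
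$$\sum_{x\in\Gamma}\exp\bigl(-4t\|x-y\|^2/\delta^2\bigr)\le(3/2)^r.$$
So a ball of radius $2k^{1/5}\delta$ contains at most $\exp(16tk^{2/5})(3/2)^r$ points of $\Gamma$.

Suppose that $d_{r'}(A_j)<k^{1/5}\delta$. Then $A_j$ lies within $k^{1/5}\delta$ of the unit ball of a subspace of dimension at most $r/\log^2k$. That ball has a $\delta$-net with at most $(3/\delta)^{r/\log^2k}=\exp(O(r/\log k))$ points. The balls of radius $2k^{1/5}\delta$ about these points cover $A_j$. Hence
$$|\Gamma\cap A_j|\le(3/2)^r\exp\bigl(O(k^{2/5}+r/\log k)\bigr).$$
Since $r\ge\sqrt k$ and $k$ is large, this contradicts \eqref{eq:many}.
\end{proof}

Starting from \eqref{eq:start}, apply Fact \ref{f:amplify} for $j=s-1,\dots,0$. This is legitimate because $k/\log^{2s}k\ge\sqrt k$. We get $d_1(A_0)\ge k^{s/5-m-3}=1$, although $A_0$ lies in the ball of radius $1/4$. This proves \eqref{eq:goal} and Lemma \ref{l:key}.
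\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Nuclear groups are locally quasi-convex, so Lemma \ref{l:easy} gives (i) $\Rightarrow$ (ii) and (i) $\Rightarrow$ (iii). The implications (v) $\Rightarrow$ (iii) $\Rightarrow$ (iv) are clear.

(ii) $\Rightarrow$ (i): combine Lemmas \ref{l:signC} and \ref{l:key}.

(iv) $\Rightarrow$ (i), for metrizable $G$: combine Lemmas \ref{l:cover} and \ref{l:key}.

(i) $\Rightarrow$ (v), for complete metrizable $G$: a group locally isomorphic to $G$ is complete and metrizable. It is nuclear by Lemma \ref{l:easy}, hence reflexive.
\end{proof}

For metrizable LCS, the ``if'' part of the next statement is due to Banaszczyk \cite{Ban93}.

\begin{corollary}\label{c:series}
A metrizable locally quasi-convex group is nuclear if and only if for every sequence $g_n\to0$ there are signs $\epsilon_n$ such that the partial sums of $\sum\epsilon_ng_n$ form a Cauchy sequence.
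\end{corollary}

\begin{proof}
Fix a compatible invariant metric. Suppose that the sign property holds, and let $V_j$ correspond to the ball of radius $2^{-j}$. Apart from an initial segment, a null sequence splits into consecutive finite blocks, the $j$-th of which lies in $V_j$. Choose the signs block by block.

If the sign property fails for $U$, then for every $j$ the ball of radius $2^{-j}$ contains a finite sequence which has a partial sum outside $U$ for each choice of signs. Concatenate these sequences.
\end{proof}

\section{A nuclear group without closed subgroups}\label{s:simple}

A dense cyclic subgroup of $\T$ has no non-trivial closed subgroups, but it is not complete. Complete non-metrizable examples come from the finest group topology on $\Z$ in which a fast sequence of primes tends to zero \cite{PZ}. The difficulty in the complete metrizable case is that uncountably many elements must all be generators.

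\begin{theorem}\label{t:simple}
There exists an uncountable nuclear Polish group $Z$ in which every non-zero element generates a dense subgroup.
\end{theorem}

Metrizable topologies on $\Z$ defined by rapidly increasing sequences are a classical source of examples; see \cite{Nien}. In our version, passing to the next basic neighborhood divides the bound on the $j$-th digit by the whole $j$-th term of the sequence.

Fix primes $p_1=5,p_2,p_3,\dots$ with $p_{j+1}>p_j^{j+1}$. Then $p_j\ge5^j$, and
\begin{equation}\label{eq:primes}
\sum_{j\ge1}\frac{p_j^j}{p_{j+1}}\le\frac14,\qquad\sum_{j<n}p_j^j\le\frac{p_n}4,\qquad p_1\cdots p_n\le p_n^2.
\end{equation}
For $q\ge1$ let $V_q\sbs\Z$ be the set of finite sums
$$\sum_{j\ge q}k_jp_j,\qquad k_j\in\Z,\quad|k_j|\le p_j^{j-q}.$$
We call the numbers $k_j$ {\em digits}. By the middle inequality in \eqref{eq:primes}, an element of $V_1$ determines its digits uniquely. Let $H_{q,n}$ consist of the elements of $V_q$ whose digits vanish for $j\ge n$, and $T_{q,n}$ of those whose digits vanish for $j<n$. Then
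$$V_q=H_{q,n}+T_{q,n},\qquad H_{q,n}\sbs[-p_n/4,p_n/4].$$

The sets $V_q$ are symmetric, $V_{q+1}+V_{q+1}\sbs V_q$, and $\bigcap V_q=\{0\}$. So they form a base at zero of a metrizable group topology on $\Z$. Let $Z$ be the completion. It is a non-discrete Polish group, hence uncountable. Closures in this section are taken in $Z$.

\begin{lemma}\label{l:tails}
For every $q$ we have $\bigcap_n\overline{T_{q,n}}=\{0\}$.
\end{lemma}

\begin{proof}
Let $x$ be in the intersection, and choose $y_n\in T_{q,n}$ with $y_n\to x$. Given $r$, we have $y_n-y_{n'}\in V_r$ for all large $n$ and $n'$. Fix such an $n$, and take $n'$ beyond the last non-zero digit of $y_n$. The digits of $y_n-y_{n'}$ are those of $y_n$ followed by those of $-y_{n'}$. By uniqueness of digits, $y_n\in V_r$. Thus $y_n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:simple}]
Let $x\in Z\setminus\{0\}$ and $q\ge1$. Pick $a\in\Z$ with $x\in a+\overline{V_{q+2}}$. The sets $T_{q+2,n}$ decrease with $n$, so Lemma \ref{l:tails} provides $n\ge q+2$ such that $|a|<p_n/2$ and $x\notin\overline{T_{q+2,n}}$. Since $H_{q+2,n}$ is finite, we can write
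$$x=h+t,\qquad h\in a+H_{q+2,n},\quad t\in\overline{T_{q+2,n}}.$$
Here $0<|h|<p_n$. As $p_n$ is prime, there are integers $m,l$ with $0<m<p_n$, $|l|\le p_n$ and $mh=1+lp_n$. Now $lp_n\in V_{q+1}$ and $mT_{q+2,n}\sbs V_{q+1}$. Therefore
$$mx-1=lp_n+mt\in\overline{V_q}.$$
Since $q$ is arbitrary, the closed subgroup generated by $x$ contains $1$, and so equals $Z$.

It remains to check nuclearity. Given $q$, let $Y$ be the set of finitely supported real sequences $(t_j)_{j\ge q}$ with $|t_j|\le p_j^{j-q}$. For $r\ge1$, let $\lambda$ send an element of $V_{q+r}$ to its sequence of digits. The implication in Definition \ref{d:nuclear}(b) holds with $U=V_q$. Using coordinate subspaces we get $d_k(\lambda(V_{q+r}),Y)\le p_k^{-r}\le5^{-kr}$. As $r$ is arbitrary, our topology on $\Z$ is nuclear, and so is the completion $Z$.
\end{proof}

\begin{corollary}
The dual group $Z^\wedge$ also has no non-trivial closed subgroups.
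\end{corollary}

\begin{proof}
Since $Z$ is strongly reflexive, a proper closed subgroup of $Z^\wedge$ annihilates some non-zero $x\in Z$. Hence it annihilates all of $Z$.
\end{proof}

\section{A strongly reflexive group that is not Schwartz}\label{s:strong}

A group is {\em reflexively representable} if it embeds, as a topological group, in the group of linear isometries of a reflexive Banach space with the strong operator topology.

\begin{theorem}\label{t:strong}
There exists a strongly reflexive Polish group $G$ such that
\begin{itemize}
\item[(i)] $G$ is not a Schwartz group, and hence is not nuclear;
\item[(ii)] $G$ contains a weakly null sequence with no convergent subsequence, so Glicksberg's theorem fails for $G$;
\item[(iii)] $G$ is not reflexively representable.
\end{itemize}
\end{theorem}

The group $G$ will be a $c_0$-sum of finite cyclic groups which approximate $Z$. It resembles the group of null sequences in $\T$ considered by Rolewicz \cite{Rol}, whose duality was studied by Gabriyelyan \cite{Gab}. The difference is that the arithmetic of Section \ref{s:simple} leaves $G$ with very few closed subgroups.

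We keep the notation of that section. Put $C_n=\Z/p_n\Z$, and let $Q_{q,n}\sbs C_n$ be the quasi-convex hull of the image of $H_{q,n}$. These sets are symmetric, and $Q_{q,n}=\{0\}$ for $n\le q$.

\begin{lemma}\label{l:Q}
The following assertions hold.
\begin{itemize}
\item[(a)] $Q_{q+1,n}+Q_{q+1,n}\sbs Q_{q,n}$.
\item[(b)] If $q+3\le N<n$, $p_N$ divides $m$, and $|m|\le p_N^2$, then $mx\in Q_{q,n}$ for all $x\in Q_{q+3,n}$.
\item[(c)] $1\notin Q_{1,n}$ for every $n$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $\chi$ is in the polar of the image of $H_{q,n}$, then $\chi$ and $2\chi$ are in the polar of the image of $H_{q+1,n}$. Hence $|\chi|\le1/8$ on $Q_{q+1,n}$.

(b) A homomorphism maps the quasi-convex hull of a set into the hull of its image. So it is enough to show that $mv\in H_{q,n}$ for $v\in H_{q+3,n}$. Write $v=h+t$, where $h$ carries the digits with $j<N$ and $t$ the remaining ones. Then $mh=lp_N$ with $|l|\le p_N^2\le p_N^{N-q-1}$. Multiplying the $j$-th digit of $t$ by $m$ gives a number of modulus at most $p_N^2p_j^{j-q-3}\le p_j^{j-q-1}$. Thus $mh$ and $mt$ lie in $H_{q+1,n}$, and their sum lies in $H_{q,n}$.

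(c) Let $\theta_1=2/5$, and let $\theta_{j+1}$ be a point of $p_{j+1}^{-1}\Z$ nearest to $\theta_j$. For $j<n$ we have $|\theta_n-\theta_j|\le1/p_{j+1}$. So the character $\chi(x)=\theta_nx+\Z$ of $C_n$ satisfies $|\chi(p_j)|\le p_j/p_{j+1}$ for $j<n$. By \eqref{eq:primes}, $|\chi|\le1/4$ on the image of $H_{1,n}$. But $|\chi(1)|>1/4$, because $|\theta_n-2/5|\le1/25$.
\end{proof}

Define
\begin{align*}
G&=\Bigl\{x\in\prod C_n:\text{ for every }q,\ x_n\in Q_{q,n}\text{ for all large }n\Bigr\},\\
W_q&=\{x\in G: x_n\in Q_{q,n}\text{ for all }n\}.
\end{align*}
By Lemma \ref{l:Q}(a), $G$ is a group and the sets $W_q$ form a base at zero of a metrizable group topology on it. Let $e_n$ be the element $1$ of $C_n\sbs G$, and put $G_N=C_1\oplus\dots\oplus C_N$. For $S\sbs\N$ the coordinate projection $\pi_S:G\to G$ preserves every $W_q$, so it is continuous. We abbreviate $\pi_{\{n\}}$ and $\pi_{\{1,\dots,N\}}$ to $\pi_n$ and $\pi_{\le N}$.

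By the definition of $G$, we have $\pi_{\le N}x\to x$ for all $x\in G$. Thus $\bigcup G_N$ is dense, and for every compact set $K\sbs G$ and every $q$,
\begin{equation}\label{eq:compact}
K\sbs G_N+W_q\quad\text{for all large }N.
\end{equation}
In particular, $\pi_{\le N}$ tends to the identity uniformly on compact sets. Hence $\chi\circ\pi_{\le N}\to\chi$ in $G^\wedge$ for every character $\chi$.

\begin{fact}\label{f:refl}
$G$ is a reflexive Polish group.
\end{fact}

\begin{proof}
We have seen that $G$ is separable. A Cauchy sequence $(x^i)$ is eventually constant in each coordinate; let $x$ be its coordinatewise limit. Given $q$, for large $i$ we have $x_n-x^i_n\in Q_{q+1,n}$ for all $n$. It follows that $x\in G$ and $x^i\to x$. So $G$ is Polish.

Each $W_q$ is quasi-convex, being the intersection of the sets $\pi_n^{-1}(Q_{q,n})$. For a metrizable locally quasi-convex group the evaluation map into the bidual is a topological embedding \cite[\S14]{Ban}. We show that it is onto.

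Let $\xi\in G^{\wedge\wedge}$. For each $n$ there is $x_n\in C_n$ such that $\xi(\psi\circ\pi_n)=\psi(x_n)$ for all $\psi\in C_n^\wedge$. Suppose that $x=(x_n)\notin G$. Then for some $q$ and infinitely many $n$ there are $\psi_n\in Q_{q,n}\pol$ with $|\psi_n(x_n)|>1/4$. The characters $\psi_n\circ\pi_n$ lie in the equicontinuous set $W_q\pol$, and they eventually vanish on each $G_N$. By \eqref{eq:compact} they tend to zero in $G^\wedge$, contrary to the continuity of $\xi$. So $x\in G$, and for every $\chi\in G^\wedge$,
$$\xi(\chi)=\lim_N\xi(\chi\circ\pi_{\le N})=\lim_N\chi(\pi_{\le N}x)=\chi(x).$$
Thus $\xi$ is the evaluation at $x$.
\end{proof}

\begin{fact}\label{f:sub}
The closed subgroups of $G$ are the groups $\pi_S(G)$, $S\sbs\N$. The closed subgroups of $G^\wedge$ are the groups $\{\chi\circ\pi_S:\chi\in G^\wedge\}$, $S\sbs\N$.
\end{fact}

\begin{proof}
Fix $n$. For $N>n$, the Chinese remainder theorem and \eqref{eq:primes} give an integer $m_N$ with $0\le m_N\le p_N^2$ such that
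$$m_N\equiv1\pmod{p_n},\qquad m_N\equiv0\pmod{p_j}\quad(j\le N,\ j\ne n).$$
Suppose that $N\ge q+3$ and $x\in G_N+W_{q+3}$. The first $N$ coordinates of $m_Nx-\pi_nx$ vanish, and Lemma \ref{l:Q}(b) applies to the others. Hence $m_Nx-\pi_nx\in W_q$. By \eqref{eq:compact}, multiplication by $m_N$ converges to $\pi_n$ uniformly on compact sets. Consequently $m_N\chi\to\chi\circ\pi_n$ in $G^\wedge$ for every character $\chi$.

It follows that a closed subgroup $H$ of $G$ contains $\pi_n(H)$ for every $n$. As $p_n$ is prime, $\pi_n(H)$ is $\{0\}$ or $C_n$. Let $S$ be the set of those $n$ for which it is $C_n$. Then $H\sbs\pi_S(G)$, and $H$ contains the dense subgroup $\bigoplus_{n\in S}C_n$ of $\pi_S(G)$. So $H=\pi_S(G)$.

The same argument applies to $G^\wedge$, since $\chi\mapsto\chi\circ\pi_n$ is a projection onto a subgroup of order $p_n$ and $\chi=\lim_N\sum_{n\le N}\chi\circ\pi_n$. Finally, all the groups listed are ranges of continuous projections, hence closed.
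\end{proof}

\begin{proof}[Proof of Theorem \ref{t:strong}]
By Fact \ref{f:refl}, $G$ is reflexive, and hence so is $G^\wedge$. By Fact \ref{f:sub}, each closed subgroup and each Hausdorff quotient of either group is isomorphic to a topological direct summand of it. Direct summands of reflexive groups are reflexive. So $G$ is strongly reflexive.

Assertions (i)--(iii) rest on one observation. For every $q$ the primes $p_q$ and $p_{q+1}$ generate $\Z$, and they belong to $H_{q,n}$ for $n\ge q+2$. Hence there are integers $u_1,\dots,u_M\in\{\pm p_q,\pm p_{q+1}\}$, depending only on $q$, such that
\begin{equation}\label{eq:one}
u_1+\dots+u_M=1,\qquad u_te_n\in W_q\quad(t\le M,\ n\ge q+2).
\end{equation}
On the other hand, $e_n-e_{n'}\notin W_1$ for $n\ne n'$, by Lemma \ref{l:Q}(c).

(i) Suppose that $G$ is a Schwartz group, and let $V=W_q$ correspond to $U=W_2$. Take $M$ as in \eqref{eq:one}. Then $W_q$ is covered by finitely many translates of $U_{(M)}$. Characters from $U\pol$ have modulus at most $1/(4M)$ on $U_{(M)}$, and $U$ is quasi-convex. So any sum of $M$ elements of $U_{(M)}$ lies in $U$. By \eqref{eq:one}, the elements $e_n$, $n\ge q+2$, lie in finitely many translates of $W_2$. Two of them then differ by an element of $W_1$, which is impossible.

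(ii) The sequence $(e_n)$ has no convergent subsequence. Let $\chi\in G^\wedge$, choose $q$ with $\chi\in W_q\pol$, and let $u$ be one of the numbers $u_t$ in \eqref{eq:one}. For $n\ge q+2$ choose signs so that $\chi(\epsilon_nue_n)$ has a representative $a_n\in[0,1/4]$. All partial sums of $\sum\epsilon_nue_n$ lie in $W_q$. By induction, all partial sums of $\sum a_n$ lie in $[0,1/4]$. Hence $\chi(ue_n)\to0$, and \eqref{eq:one} gives $\chi(e_n)\to0$.

(iii) We adapt the interlacing argument known for $c_0$; see \cite{Kal}, \cite{FG}. Suppose that $\rho$ embeds $G$ in the isometry group of a reflexive Banach space. On that group the weak and strong operator topologies coincide \cite{Meg}. Let $\Sigma$ be the weak operator closure of $\rho(G)$. It is a compact commutative semigroup with separately continuous multiplication. Since $\rho$ is an embedding, the identity is not in the closure of $\rho(G\setminus W_1)$ in $\Sigma$. So for some $q$ the sets $\rho(W_q)$ and $\rho(G\setminus W_1)$ have disjoint closures.

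Take $u_1,\dots,u_M$ as in \eqref{eq:one}, put $s_n=e_{q+2}+\dots+e_n$, and consider
$$g(a,b)=\sum_{t=1}^Mu_t(s_{b_t}-s_{a_t}),\qquad a_t,b_t\ge q+2.$$
Take the iterated limit of $\rho(g(a,b))$ in the $2M$ variables along a fixed free ultrafilter. Whatever the order of the limits, the result is
$$\prod_{t=1}^M\Bigl(\lim_n\rho(u_ts_n)\Bigr)\Bigl(\lim_n\rho(-u_ts_n)\Bigr).$$
If $a_1<b_1<a_2<b_2<\dots<a_M<b_M$, then $g(a,b)\in W_q$. If $a_1<\dots<a_M<b_1<\dots<b_M$, then the coordinate of $g(a,b)$ with index $b_1$ equals $1$, so $g(a,b)\notin W_1$. Thus the limit belongs to both closures, a contradiction.
\end{proof}

Theorems \ref{t:main} and \ref{t:strong} together give

\begin{corollary}
A strongly reflexive Polish group can be locally isomorphic to a group whose characters do not separate points.
\end{corollary}

Adding the Schwartz property to strong reflexivity still does not give nuclearity.

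\begin{corollary}
There is a strongly reflexive Schwartz group which is a $k_\omega$-space and is not nuclear.
\end{corollary}

\begin{proof}
Take $G^\wedge$, which is strongly reflexive together with $G$. The dual of a metrizable group is a $k_\omega$-space \cite{Chasco}, \cite{Aus1} and a Schwartz group \cite{ACDT}. The dual of a nuclear $k_\omega$-group is nuclear \cite{Aus2}, whereas $G^{\wedge\wedge}\cong G$ is not.
\end{proof}

\section{Open problems}\label{s:problems}

\begin{problem}
Does the sign property imply local quasi-convexity?
\end{problem}

Metrizability was used in an essential way in Lemma \ref{l:cover}.

\begin{problem}
Are conditions {\rm(i)} and {\rm(iii)} of Theorem \ref{t:main} equivalent for $k_\omega$-groups? Are they equivalent for the free objects $A(X)$ and $L(X)$?
\end{problem}

The group in Theorem \ref{t:strong} is totally disconnected, and it owes its strong reflexivity to a shortage of closed subgroups. This suggests two further questions.

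\begin{problem}
Is every arcwise connected strongly reflexive Polish group nuclear?
\end{problem}

\begin{problem}
Let $G$ be a Polish group such that $G\times E$ is strongly reflexive for every nuclear Fr\'echet space $E$. Must $G$ be nuclear?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Aus1} L. Au{\ss}enhofer, {\em Contributions to the duality theory of abelian topological groups and to the theory of nuclear groups}, Dissertationes Math. {\bf 384} (1999).

\bibitem{Aus2} L. Au{\ss}enhofer, {\em On the nuclearity of dual groups}, arXiv:1209.3993.

\bibitem{ACDT} L. Au{\ss}enhofer, M. J. Chasco, X. Dom\'inguez and V. Tarieladze, {\em On Schwartz groups}, Studia Math. {\bf 181} (2007), 199--210.

\bibitem{BB} M. Banaszczyk and W. Banaszczyk, {\em Characterization of nuclear spaces by means of additive subgroups}, Math. Z. {\bf 186} (1984), 125--133.

\bibitem{Ban90} W. Banaszczyk, {\em The Steinitz theorem on rearrangement of series for nuclear spaces}, J. Reine Angew. Math. {\bf 403} (1990), 187--200.

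\bibitem{Ban} W. Banaszczyk, {\em Additive Subgroups of Topological Vector Spaces}, Lecture Notes in Math. 1466, Springer, 1991.

\bibitem{Ban93} W. Banaszczyk, {\em Balancing vectors and convex bodies}, Studia Math. {\bf 106} (1993), 93--100.

\bibitem{BMP} W. Banaszczyk and E. Mart\'in-Peinador, {\em The Glicksberg theorem on weakly compact sets for nuclear groups}, Ann. New York Acad. Sci. {\bf 788} (1996), 34--39.

\bibitem{Beck} J. Beck, {\em Balancing families of integer sequences}, Combinatorica {\bf 1} (1981), 209--216.

\bibitem{BHM} R. Brown, P. J. Higgins and S. A. Morris, {\em Countable products and sums of lines and circles: their closed subgroups, quotients and duality properties}, Math. Proc. Cambridge Philos. Soc. {\bf 78} (1975), 19--32.

\bibitem{Chasco} M. J. Chasco, {\em Pontryagin duality for metrizable groups}, Arch. Math. {\bf 70} (1998), 22--28.

\bibitem{CDM} M. J. Chasco, D. Dikranjan and E. Mart\'in-Peinador, {\em A survey on reflexivity of abelian topological groups}, Topology Appl. {\bf 159} (2012), 2290--2309.

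\bibitem{CMP} M. J. Chasco and E. Mart\'in-Peinador, {\em On strongly reflexive topological groups}, Appl. Gen. Topol. {\bf 2} (2001), 219--226.

\bibitem{Chob} S. A. Chobanyan, {\em Structure of the set of sums of a conditionally convergent series in a normed space}, Mat. Sb. {\bf 128} (1985), 50--65.

\bibitem{FG} S. Ferri and J. Galindo, {\em Embedding a topological group into its WAP-compactification}, Studia Math. {\bf 193} (2009), 99--108.

\bibitem{Gab} S. S. Gabriyelyan, {\em Groups of quasi-invariance and the Pontryagin duality}, Topology Appl. {\bf 157} (2010), 2786--2802.

\bibitem{Kal} N. J. Kalton, {\em Coarse and uniform embeddings into reflexive spaces}, Q. J. Math. {\bf 58} (2007), 393--414.

\bibitem{LU} A. Leiderman and V. Uspenskij, {\em Is the free locally convex space $L(X)$ nuclear?}, arXiv:2106.13413.

\bibitem{Meg} M. Megrelishvili, {\em Operator topologies and reflexive representability}, in: Nuclear Groups and Lie Groups, Res. Exp. Math. 24, Heldermann, 2001, 197--208.

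\bibitem{Nien} J. W. Nienhuys, {\em Construction of group topologies on abelian groups}, Fund. Math. {\bf 75} (1972), 101--116.

\bibitem{PZ} I. Protasov and E. Zelenyuk, {\em Topologies on Groups Determined by Sequences}, VNTL, Lviv, 1999.

\bibitem{Rol} S. Rolewicz, {\em Some remarks on monothetic groups}, Colloq. Math. {\bf 13} (1964), 27--28.

\end{thebibliography}

\end{document}
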